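\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\BNI}{\mathit{BNI}}
\newcommand{\ds}{\underline{s}}
\newcommand{\us}{\overline{s}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tor}{Tor}

\title{Equivariant Rasmussen invariants of Hayden's knots\\
from the skein exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sano proved that Hayden's strongly invertible slice knots $J_n$ satisfy
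$\ds(J_n)=0<2\le\us(J_n)$, using a computer calculation for $J_0$ and chain
maps associated with twists on four strands. We give a short proof by hand that
treats all $n$ at once. Skein exact sequences show that the reduced Khovanov
homology of $J_n$ in bidegree $(0,0)$ has a basis of two elements exchanged by
the involution, and an algebraic criterion converts this into the inequality.
\end{abstract}

\section{Introduction}

A knot $K\subset S^3$ is \emph{strongly invertible} when it comes with a
rotation $\tau$ of order two that carries $K$ to itself with the opposite
orientation. Rotating a slice disk for $K$ produces a second one, and the two
need not be isotopic rel boundary. Hayden \cite{Hay21} found a family $J_n$,
$n\ge0$, for which two such disks are isotopic topologically but not smoothly.
The smooth obstruction was recovered from Khovanov homology for $J_0$ by Hayden
and Sundberg \cite{HS24}, and from knot Floer homology for all $n$ by Dai,
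Mallick and Stoffregen \cite{DMS23}.

In \cite{San25}, Sano refined Rasmussen's invariant $s$ to a pair $(\ds,\us)$ of
invariants of strongly invertible knots. His main theorem is the following.

\begin{theorem}[Sano]\label{thm:main}
For every $n\ge0$, we have $\ds(J_n)=0<2\le\us(J_n)$.
\end{theorem}

It follows that no slice disk of $J_n$ is smoothly isotopic rel boundary to its
rotated copy \cite[Corollary 1.11]{San25}. Sano's proof has two parts. The
involutive homology of the $17$-crossing knot $J_0$ is found by computer. The
result is then carried from $J_0$ to $J_n$ by chain maps for a full twist on four
strands, whose effect on the equivariant Lee classes is worked out in
Bar-Natan's cobordism category. The sequel \cite{San26} speeds up the machine
computation and treats the pretzel knots $P(-p,p,-p)$ by hand. We know of no
earlier computer-free proof of Theorem~\ref{thm:main}, even for $n=0$.

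The proof given here needs neither part, and it does not use Lee classes. It
consists of two propositions. We write $\Kh^{i,j}$ for reduced Khovanov homology
over $\FF=\FF_2$, in homological degree $i$ and quantum degree $j$.

\begin{proposition}\label{prop:criterion}
Let $K$ be a strongly invertible slice knot such that
\begin{enumerate}
\item[\textup{(a)}] $\Kh^{-1,j}(K)=0$ for all $j\le-2$, and
\item[\textup{(b)}] every $\tau$-invariant element of $\Kh^{0,0}(K)$ lies in the
image of $1+\tau$.
\end{enumerate}
Then $\ds(K)=0$ and $\us(K)\ge2$.
\end{proposition}

Let $K_m$ be the strongly invertible knot of Figure~\ref{fig:knot}. We will see
that $J_n=K_{2n+1}$.

\begin{proposition}\label{prop:homology}
For every $m\ge1$, the knot $K_m$ is slice, $\Kh^{-1,j}(K_m)=0$ for all
$j\le-2$, and $\Kh^{0,0}(K_m)$ has a basis of two elements exchanged by $\tau$.
\end{proposition}

The symmetry enters Proposition~\ref{prop:homology} only through a pair of
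crossings that it exchanges. Resolving either one gives a two-component unlink,
and each unlink supplies one basis element. It remains to see that nothing else
contributes. This is a vanishing statement for the ordinary Khovanov homology of
two auxiliary families of links, so we may ignore the symmetry while proving it.
The only homologies we need as input are those of unlinks and of the
$(2,4)$-torus link. From \cite{San25}, the proof uses only the diagram of $J_n$
and the definition and invariance of $(\ds,\us)$.

Some of the ideas have precedents. Proposition~\ref{prop:criterion} is a general
form of Sano's discussion of $m(9_{46})$ in \cite[Section 5]{San25}, where a
cycle is seen to gain divisibility if it is of the form $(1+\tau)b$ in Khovanov
homology. The nontriviality of $\tau$ on Khovanov homology was established for
$9_{46}$ by Lipshitz and Sarkar \cite{LS22}, and for $J_0$ it underlies
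\cite{HS24}; see \cite{BDMS25} for machine computations of this action.
Resolving a twist and sliding the resulting turnback through it is a standard
method for torus braids \cite{Sto09,Wil21}.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:invariants} recalls the invariants and proves
Proposition~\ref{prop:criterion}. Section~\ref{sec:links} describes the knots
$K_m$ and proves the vanishing statements. Section~\ref{sec:main} proves
Proposition~\ref{prop:homology} and Theorem~\ref{thm:main}.

\section{Equivariant Rasmussen invariants}\label{sec:invariants}

All complexes in this paper are reduced, and are normalized so that the homology
of the unknot is generated in bidegree $(0,0)$. A shift in bidegree by $(i,j)$ is
written $t^iq^j$.

\subsection{Definition}

Let $R=\FF[H]$, with $H$ in bidegree $(0,-2)$. Take a diagram of $K$ that is
symmetric about a vertical axis, based at its lowest point on the axis, and let
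$(\cC,d)$ be its Bar-Natan complex \cite{BN05}. This is a complex of free
$R$-modules on which $\tau$ acts as a chain involution of bidegree $(0,0)$, and
$\cC/H\cC$ is the Khovanov complex. Its homology $\BN$ satisfies
\[
  \BN/\Tor\;\cong\;t^0q^{s(K)}R,
\]
where $s$ is the Rasmussen invariant over $\FF$ \cite[Proposition 3.8]{KWZ19}.
If $K$ is slice then $s(K)=0$ \cite{Ras10,MTV07}.

Following \cite{San25}, let $\BNI$ be the homology of $\cC\oplus Q\cC$, where $Q$
has bidegree $(1,0)$ and
\[
  \partial(x+Qy)=dx+Q\bigl((1+\tau)x+dy\bigr).
\]
There is an exact sequence
\begin{equation}\label{eq:cone}
  \BN^{i-1}\xrightarrow{1+\tau}\BN^{i-1}\xrightarrow{\ Q\ }\BNI^{i}
  \longrightarrow\BN^{i}\xrightarrow{1+\tau}\BN^{i}.
\end{equation}
The identity is the only graded automorphism of the $R$-module $R$, so the image
of $1+\tau$ on $\BN$ is torsion. Hence $\BNI^0$ and $\BNI^1$ have rank one, and
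$Q$ takes non-torsion classes to non-torsion classes. The invariants $\ds(K)$ and
$\us(K)$ are the largest quantum degrees of homogeneous non-torsion classes in
$\BNI^0$ and in $\BNI^1$, respectively.

\subsection{The criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
As $s(K)=0$, there is a cycle $z\in\cC^{0,0}$ that generates $\BN/\Tor$. By (a)
and the exact sequence
\[
  \Kh^{-1,j-2}\longrightarrow\BN^{0,j}\xrightarrow{\ H\ }\BN^{0,j-2},
\]
multiplication by $H$ is injective on $\BN^{0,j}$ for all $j\le0$. So $\BN^{0,0}$
contains no nonzero torsion class, and $(1+\tau)z=da$ for some
$a\in\cC^{-1,0}$. The cycle $z+Qa$ maps to $z$ in \eqref{eq:cone}, which gives
$\ds(K)\ge0$. Since $\BN^{-1}$ is torsion, every non-torsion class in $\BNI^0$
maps to a non-torsion class in $\BN^0$. Therefore $\ds(K)=0$.

The class of $z$ in $\Kh^{0,0}$ is $\tau$-invariant. By (b), there are chains
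$b\in\cC^{0,0}$, $c\in\cC^{-1,0}$, $w\in\cC^{0,2}$ and $y\in\cC^{1,2}$ with
\[
  db=Hy,\qquad (1+\tau)b+dc=z+Hw.
\]
These equations say that
\[
  \partial(b+Qc)=H(y+Qw)+Qz.
\]
Since $Qz$ is a cycle and the complex is free, $y+Qw$ is a cycle. It has bidegree
$(1,2)$, and it is non-torsion because $H$ times it is homologous to $Qz$. Thus
$\us(K)\ge2$.
\end{proof}

\section{Twisted doubles of a clasp}\label{sec:links}

\subsection{Diagrams}

Let $\sigma_1,\sigma_2,\sigma_3$ be the \emph{left-handed} generators of the
braid group on four strands. Thus $\sigma_i$ is a negative crossing when its
strands point the same way, and a positive crossing otherwise. Its
$0$-resolution is the pair of turnbacks $e_i$, and its $1$-resolution is the
identity. The left-handed half twist is
\[
  \Delta=\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1\sigma_3 .
\]
Let $C$ be the tangle of Figure~\ref{fig:knot}, formed by the edges of two flat
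bands that are bent into hooks and clasped. Read vertically, $C$ is the braid
$(\sigma_2\sigma_1\sigma_3\sigma_2)^2$, with two strands bent to the left and two
to the right. For a four-strand tangle $u$, let $\cl{u}$ be the link obtained by
joining the two sides of $C$ through $u$, the strands being numbered from the
outside. Put
\[
  K_m=\cl{\Delta^m\,\sigma_3\sigma_2\sigma_3\,\Delta^m},\qquad
  P_k=\cl{\Delta^ke_2},\qquad A_k=\cl{\Delta^k}.
\]
In $K_m$ we spell the second $\Delta^m$ backwards, so that the diagram is
symmetric.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.9,
  band/.style={double=white,double distance=5pt,line width=.6pt}]
\begin{scope}[xshift=-8.4cm]
  \draw (0,-.5)--(.8,.5);
  \draw[white,line width=5pt] (0,.5)--(.8,-.5);
  \draw (0,.5)--(.8,-.5);
  \node at (.4,-1.1) {$\sigma_i$};
  \draw (1.3,.5) .. controls (1.45,0) and (1.95,0) .. (2.1,.5);
  \draw (1.3,-.5) .. controls (1.45,0) and (1.95,0) .. (2.1,-.5);
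  \node at (1.7,-1.1) {$e_i$};
\end{scope}
\begin{scope}[xshift=-4.1cm]
  \draw[band] (.6,0) to[out=-90,in=0] (-.8,-.8) -- (-1.4,-.8);
  \draw[band] (-.6,0) to[out=90,in=180] (.8,.8) -- (1.4,.8);
  \draw[band] (.6,0) to[out=90,in=0] (-.8,.8) -- (-1.4,.8);
  \draw[band] (-.6,0) to[out=-90,in=180] (.8,-.8) -- (1.4,-.8);
  \node at (0,-1.4) {$C$};
\end{scope}
\begin{scope}[xshift=.2cm]
  \draw[dashed,gray] (0,-1.9)--(0,1.9);
  \foreach \r in {0,.18,.36,.54}
    {\draw[rounded corners=7pt] (-1.3-\r,-.9-\r) rectangle (1.3+\r,.9+\r);}
  \draw[fill=white] (-.5,.78) rectangle (.5,1.56);
  \node at (0,1.17) {$C$};
  \draw[fill=white] (-2.02,-.35) rectangle (-1.12,.35);
  \node at (-1.57,0) {$\Delta^m$};
  \draw[fill=white] (1.12,-.35) rectangle (2.02,.35);
  \node at (1.57,0) {$\Delta^m$};
  \draw[fill=white] (-.75,-1.34) rectangle (.75,-.8);
  \node at (0,-1.08) {$\sigma_3\sigma_2\sigma_3$};
  \fill (0,-1.44) circle (1.6pt);
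\end{scope}
\end{tikzpicture}
\caption{The letters $\sigma_i$ and $e_i$ (read vertically), the tangle $C$, and
the knot $K_m$ with its axis and basepoint. In $C$, the left hook passes over the
right hook at the top and under it at the bottom.}
\label{fig:knot}
\end{figure}

\begin{lemma}\label{lem:diagram}
As strongly invertible knots, $J_n=K_{2n+1}$.
\end{lemma}

\begin{proof}
In \cite[Figure 1]{San25}, $J_n$ is the boundary of a disk with two bands, which
are exchanged by $\tau$ and clasped at the top as in $C$. Going down from the
clasp on either side, one meets the twist box $\Delta^{2n}$, then a crossing
$\sigma_2\sigma_1\sigma_3\sigma_2$ of the band with itself, and then a full twist
$\sigma_1^2$ in the outer end of the band. At the bottom, the two sides are
joined by $\sigma_2\sigma_3\sigma_2$ with one extra kink on the axis.

Remove the kink and replace $\sigma_2\sigma_3\sigma_2$ by
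$\sigma_3\sigma_2\sigma_3$. Then slide one of the two half twists of each band
along that band, through the clasp, to its inner end. These moves are
equivariant, and the last one turns
$\sigma_2\sigma_1\sigma_3\sigma_2\sigma_1^2$ into $\Delta$.
\end{proof}

On each side, $C$ joins position $1$ to $4$ and position $2$ to $3$. So if $u$ is
a product of copies of $\Delta$ and $\sigma_3\sigma_2\sigma_3$ and one
crossingless tangle, then $\cl{u}$ can be oriented so that the four strands
alternate in direction at both ends of every factor. We always use such an
orientation. Whichever one is chosen, $C$ has four negative crossings, the signs
in $\Delta$ are $+,-,-,+,+,+$, and the signs in $\sigma_3\sigma_2\sigma_3$ are
$+,-,+$.

\begin{lemma}\label{lem:isotopy}
\begin{enumerate}
\item[\textup{(1)}] The tangles $\Delta^ke_2$ and $e_2\Delta^k$ are both isotopic
to $e_2$ with $k$ left-handed half twists added to its two through strands.
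\item[\textup{(2)}] $P_1$ is the mirror of $P_0$.
\item[\textup{(3)}] Let $x$ be a crossingless tangle with an arc that joins
positions $1,2$ or positions $3,4$ at one of its ends. Then
$\cl{\Delta^kx\Delta^l}$ is an unlink.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), slide the middle turnback through the twist.

For (2), undo $\Delta$ by turning the right hook of $C$ over. The hook is again
flat and the clasp is reversed; on the cores of the bands, this is the identity
$-\frac12+1=\frac12$ of rational tangles. So $C\Delta$ is the mirror of $C$.

For (3), the tangle $\Delta^lC\Delta^k$ consists of the edges of two bands, and
the given arc closes off an end of one of them. Retract that band along itself
to its other end. The remaining band is a flat hook that has been turned over
several times. Turning it back leaves a diagram without crossings.
\end{proof}

\subsection{Resolutions}

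For a link $L$, put $[L]=\sum_{i,j}\dim\Kh^{i,j}(L)\,t^iq^j$. Inequalities
between such polynomials are meant coefficientwise. Over $\FF$, the polynomial
$[L]$ does not depend on the basepoint \cite{Shu14}. Passing to the mirror
inverts $t$ and $q$, and an unlink with $r$ components has polynomial
$(q+q^{-1})^{r-1}$. If $L$ has a diagram with $n_-$ negative crossings, then
$[L]$ has no terms with $i<-n_-$.

Resolve $r$ crossings of a diagram $L$, using the $1$-resolution at $\ell$ of
them, and orient the resulting diagram $L'$. The states of $L$ with these
resolutions span a subquotient of the Khovanov complex. By the definition of the
gradings, it is the complex of $L'$ shifted by
\begin{equation}\label{eq:shift}
  t^{\ell+c}\,q^{r+\ell+3c},\qquad c=n_-(L')-n_-(L).
\end{equation}
For example, the $0$-resolution of a positive crossing, with the induced
orientation, has shift $q$. Resolving crossings one after another filters the
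complex by such subquotients. By the skein exact sequence, $[L]$ is then at most
the sum of their shifted polynomials.

\subsection{The links $P_k$}

\begin{lemma}\label{lem:P0}
$[P_0]\le t^{-4}q^{-8}+t^{-2}q^{-4}+t^{-1}q^{-2}+q^{-2}+2$.
\end{lemma}

\begin{proof}
Reading $C$ vertically, we see that $P_0$ is the ordinary braid-like closure of
$e_2(\sigma_2\sigma_1\sigma_3\sigma_2)^2$. After two kinks are removed, it is the
closure of
\[
  e_2\,\sigma_1\sigma_3\,\sigma_2^2\,\sigma_1\sigma_3,
\]
in which the two letters $\sigma_2$ are positive and the other four crossings
are negative. Resolve one $\sigma_2$.

Up to a kink, the $0$-resolution is the closure of $(e_2\sigma_1\sigma_3)^2$.
Its four negative crossings join four Seifert circles in a cycle, so it is the
$(2,4)$-torus link, oriented as the boundary of an annulus and with negative
crossings. Its polynomial is
$t^{-4}q^{-9}+t^{-2}q^{-5}+t^{-1}q^{-3}+q^{-1}$ (see
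\cite[Section 6.2]{Kho00}), and its shift is $q$.

The $1$-resolution is the closure of
$e_2\sigma_1\sigma_3\sigma_2\sigma_1\sigma_3$. Here the circle formed by $e_2$
passes twice over one of the other two strands, and twice under the other. Those
two strands cross once, negatively, and close up to an unknot. So this is a
two-component unlink drawn with three negative crossings. By \eqref{eq:shift} it
contributes $q^{-1}(q+q^{-1})$.
\end{proof}

Consider the set of bidegrees
\[
  \Omega=\{(i,j)\mid i<0,\ j\le2i\}\ \cup\ \{(0,j)\mid j\le-2\}.
\]

\begin{proposition}\label{prop:P}
For $k\ge0$, the polynomial $[P_k]$ has no terms with $i<-4$. For $k\ge1$, it has
no terms in $\Omega$.
\end{proposition}

\begin{proof}
Draw $P_k$ as in Lemma~\ref{lem:isotopy}(1). The $k$ crossings of the through
strands are positive, so $n_-=4$. This proves the first claim.

Let $k\ge1$ and resolve one of these $k$ crossings. The $1$-resolution is
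$P_{k-1}$, with shift $tq^2$. After kinks are removed, the $0$-resolution is the
link $Z$ obtained by closing each hook of $C$ into an annulus, which does not
depend on $k$. We obtain an exact triangle whose terms have polynomials
$tq^2[P_{k-1}]$, $[P_k]$ and $q[Z]$, and whose connecting map goes from the last
to the first and raises $i$ by one. Using it first for $k=1$ and then in general,
we find
\begin{equation}\label{eq:P}
  q[Z]\le[P_1]+q^2[P_0],\qquad [P_k]\le q[Z]+tq^2[P_{k-1}].
\end{equation}

By Lemmas~\ref{lem:isotopy}(2) and~\ref{lem:P0}, all terms of $[P_1]$ have
$i,j\ge0$, and
\[
  q^2[P_0]\le t^{-4}q^{-6}+t^{-2}q^{-2}+t^{-1}+1+2q^2 .
\]
Neither polynomial has a term in $\Omega$, so neither has $q[Z]$. Since
$(i,j)\in\Omega$ implies $(i-1,j-2)\in\Omega$, the second claim follows from
\eqref{eq:P} by induction, starting at $k=1$.
\end{proof}

\subsection{The links $A_k$}

\begin{proposition}\label{prop:A}
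For $k\ge2$, we have $\Kh^{i,j}(A_k)=0$ if $i\le-2$ and $j\le2i+1$, and also if
$(i,j)=(-1,-3)$.
\end{proposition}

\begin{proof}
For $k\ge1$, write
$A_k=\cl{\Delta^{k-1}\cdot\sigma_2\cdot\sigma_1\sigma_3\sigma_2\sigma_1\sigma_3}$
and resolve the isolated $\sigma_2$, which is positive. The $0$-resolution
differs by a kink from $\cl{\Delta^{k-1}e_2\Delta}=P_k$, so it contributes
$q[P_k]$.

In the $1$-resolution, resolve the last five letters as well. This gives the
links $\cl{\Delta^{k-1}x}$, where $x$ is obtained from
$e_1e_3e_2e_1e_3$ by deleting some number $\ell$ of its letters. In all we have
resolved six crossings, with $\ell+1$ of them $1$-resolved, and $n_-$ has dropped
by two. So the shift is $t^{\ell-1}q^{\ell+1}$.

If $x$ is the empty word we get $t^4q^6[A_{k-1}]$, and if $x=e_2$ we get
$t^3q^5[P_{k-1}]$. Every other $x$ begins or ends with $e_1$ or $e_3$, and so
gives an unlink by Lemma~\ref{lem:isotopy}(3). That unlink contributes in
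homological degree $\ell-1$, which is negative only for $x=e_1e_3e_2e_1e_3$. In
that case it has three components. Thus, in negative homological degrees,
\begin{equation}\label{eq:A}
  [A_k]\le q[P_k]+t^3q^5[P_{k-1}]+t^4q^6[A_{k-1}]+t^{-1}q\,(q+q^{-1})^2 .
\end{equation}

The diagram $A_0$ has $n_-=4$. By \eqref{eq:A}, Proposition~\ref{prop:P} and
induction, no $[A_k]$ has terms with $i<-4$. Hence the third summand of
\eqref{eq:A} has no terms with $i<0$, and the second and fourth have none with
$i<-1$.

Now let $k\ge2$. If $i\le-2$ and $j\le2i+1$, then only $q[P_k]$ can contribute,
and it does not, as $(i,j-1)\in\Omega$. A term in bidegree $(-1,-3)$ would have
to come from $\Kh^{-1,-4}(P_k)$ or $\Kh^{-4,-8}(P_{k-1})$, since the last summand
has $j\ge-1$. Both groups vanish by Proposition~\ref{prop:P}.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Proposition~\ref{prop:homology}]
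Let $\cK$ be the Khovanov complex of the diagram $K_m$. The two letters
$\sigma_3$ of the middle factor $\sigma_3\sigma_2\sigma_3$ are positive crossings
exchanged by $\tau$. For $a,b\in\{0,1,*\}$, let $\cK_{ab}$ be the subquotient of
$\cK$ in which they have resolutions $a$ and $b$, where $*$ means no condition.
Then $\cK_{11}$ is a $\tau$-invariant subcomplex, and the projections give an
exact sequence
\begin{equation}\label{eq:MV}
  0\longrightarrow\cK/\cK_{11}\longrightarrow\cK_{0*}\oplus\cK_{*0}
  \longrightarrow\cK_{00}\longrightarrow0 .
\end{equation}
It is $\tau$-equivariant, with $\tau$ exchanging the two middle summands.

\textbf{Step 1: the quotient.}
A Reidemeister move turns $e_3\sigma_2\sigma_3$ into $e_3e_2$, and another turns
$e_3\sigma_2e_3$ into $e_3$. By Lemma~\ref{lem:isotopy}(3) and a count of
components, $\cK_{0*}$ and $\cK_{*0}$ are complexes of two-component unlinks,
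with shift $q$, and $\cK_{00}$ is the complex of an unknot, with shift $q^2$. In
particular, one oriented band move takes $K_m$ to a two-component unlink, so
$K_m$ is slice.

The homology of each of $\cK_{0*}$ and $\cK_{*0}$ has polynomial $1+q^2$, and that
of $\cK_{00}$ has polynomial $q^2$. By \eqref{eq:MV}, the homology of
$\cK/\cK_{11}$ in quantum degrees $j\le0$ is concentrated in bidegree $(0,0)$,
where it has a basis of two elements exchanged by $\tau$.

\textbf{Step 2: the subcomplex.}
In $\cK_{11}$, resolve the remaining $\sigma_2$ of the middle factor. The two
resolutions are $\cl{\Delta^me_2\Delta^m}=P_{2m}$ and $A_{2m}$. We have now
resolved three crossings of $K_m$, and $n_-$ has dropped by one. By
\eqref{eq:shift},
\begin{equation}\label{eq:K11}
  \dim H^{i,j}(\cK_{11})\le
  \dim\Kh^{i-1,j-2}(P_{2m})+\dim\Kh^{i-2,j-3}(A_{2m}).
\end{equation}
We apply this in the following bidegrees.
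\[
\begin{array}{c|c|c}
  \cK_{11} & P_{2m} & A_{2m}\\ \hline
  (1,0) & (0,-2) & (-1,-3)\\
  (0,0) & (-1,-2) & (-2,-3)\\
  (-1,\le-2) & (-2,\le-4) & (-3,\le-5)
\end{array}
\]
The groups in the second column vanish by Proposition~\ref{prop:P}, and those in
the third by Proposition~\ref{prop:A}. Hence so do those in the first.

The long exact sequence of the pair $(\cK,\cK_{11})$ now gives
$\Kh^{-1,j}(K_m)=0$ for $j\le-2$, together with an equivariant isomorphism
$\Kh^{0,0}(K_m)\cong H^{0,0}(\cK/\cK_{11})$.
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:main}} (Restated).
\emph{For every $n\ge0$, we have $\ds(J_n)=0<2\le\us(J_n)$.}

\begin{proof}
By Lemma~\ref{lem:diagram} and Proposition~\ref{prop:homology}, the knot $J_n$
is slice, satisfies condition (a) of Proposition~\ref{prop:criterion}, and has
$\Kh^{0,0}(J_n)$ spanned by two independent elements $b$ and $\tau b$. The only
nonzero invariant element is $(1+\tau)b$, so condition (b) holds too.
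\end{proof}

\begin{remark}
The same proof applies to $K_m$ for even $m\ge2$. For $J_n$, the inequality
$\us\ge2$ is an equality: the disk with two bands in Lemma~\ref{lem:diagram} is
an invariant Seifert surface of genus one, so $\us(J_n)\le2$ by
\cite[Corollary 1.10]{San25}.
\end{remark}

\begin{remark}
The estimates can be compared with Sano's machine computation. For $m=1$, the
inequalities \eqref{eq:P}, \eqref{eq:A} and \eqref{eq:K11} bound the part of
$[J_0]$ in negative homological degrees by
\[
  t^{-3}q^{-4}+t^{-2}q^{-2}+t^{-1}.
\]
These are the terms produced by summands $R/(H)$ of $\BN(J_0)$ in bidegrees
$(-2,-2)$ and $(0,2)$, in agreement with the table for $J_0$ in
\cite[Section 1]{San25}.
\end{remark}

\end{document}
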